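\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\F}{\mathbb{F}}
\renewcommand{\O}{\Omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem*{deff}{Definition}
\newtheorem{remk}[theorem]{Remark}

\begin{document}

\title{Depth and index in almost simple groups of Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite almost simple group of Lie type and let $H$ be a core-free subgroup. We show that the depth of $H$ in $G$ is essentially determined by its index: if $\rho = \log|G|/\log|G:H|$, then the depth is $2\rho+O(\sqrt{\rho})$. The error term is best possible. For linear groups, and for symplectic groups in odd characteristic, we determine the depth of every subgroup up to an absolute additive constant. For unitary, symplectic and orthogonal groups we find that the depth is asymptotic to the base size, which is half of the standard upper bound. We also answer a question of Burness by showing that every even integer greater than $2$ is the depth of a subgroup of an almost simple group.
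\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $H$ be a subgroup of a finite group $G$. Informally, the \emph{depth} of $H$ in $G$ counts how often one has to induce and restrict characters between the two groups before no new irreducible constituents appear. It was defined by Boltje, Danz and K\"ulshammer \cite{BDK} in terms of bimodules. We will only consider nontrivial core-free subgroups, and for these the following description is equivalent (see \cite[Section 3]{BKK} and \cite[Proposition 2.3]{B}).

\begin{deff}
Let $M$ be the matrix with entries $\la \alpha^G,\chi\ra$, for $\alpha \in \Irr(H)$ and $\chi \in \Irr(G)$, and let $M^{(j)} = MM^TMM^T\cdots$ with $j$ factors. The \emph{depth} $d_G(H)$ is the least $d$ such that every entry of $M^{(d-1)}$ is positive.
\end{deff}

The main general estimate is due to Burciu, Kadison and K\"ulshammer \cite[Theorem 6.9]{BKK}. It states that
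\begin{equation}\label{e:base}
d_G(H) \le 2b(G,H)-1,
\end{equation}
where the \emph{base size} $b(G,H)$ is the least number of conjugates of $H$ with trivial intersection. Burness \cite{B} combined \eqref{e:base} with computation to give the first systematic treatment of depth in almost simple groups. He proved that the point stabilizer of a non-standard primitive group has depth at most $11$, he found the depth of almost every subgroup of a sporadic group, and he obtained the bound $d_G(H) \le 4r+29$ for classical groups of rank $r$. Exact formulae are known for several groups of rank one (see \cite[Section 2.2]{B}) and for certain Young subgroups of symmetric groups \cite{FKR,dV}.

Much less is known for classical groups of large rank, which are the only groups of Lie type with subgroups of large depth. Here it is natural to compare the depth with
\[
\rho = \rho(G,H) = \frac{\log|G|}{\log|G:H|}.
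\]
Counting dimensions gives $d_G(H) \ge \rho-1$. If $H$ is maximal, then \eqref{e:base} and the explicit form of Pyber's conjecture due to Halasi, Liebeck and Mar\'oti \cite{HLM} give $d_G(H) \le 4\rho+47$. For arbitrary subgroups of a simple group of Lie type, a bound $O(\rho)$ can be deduced from the theorem of Larsen and Tiep \cite{LT} on diameters of McKay graphs, which was conjectured in \cite{LST}.

Our main result is an asymptotic formula that is valid for every subgroup. Unless stated otherwise, all implied constants in this paper are absolute.

\begin{theorem}\label{t:main}
There is an absolute constant $C$ such that
\[
2\rho - C \le d_G(H) \le 2\rho + C\sqrt{\rho}
\]
for every almost simple group $G$ of Lie type and every nontrivial core-free subgroup $H$.
\end{theorem}

Each of the two bounds is attained by all subgroups in an infinite family of groups, in the following sense.

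\begin{theorem}\label{t:class}
Let $G$ be an almost simple classical group with socle $G_0$ and natural module of dimension $n$, and let $H$ be a nontrivial core-free subgroup.
\begin{itemize}
\item[{\rm (i)}] We have $d_G(H) \le 2\rho\,(1+\sqrt{2/n}\,)+O(1)$.
\item[{\rm (ii)}] If $G_0 = {\rm PSL}_n(q)$, then $d_G(H) = 2\rho+O(1)$.
\item[{\rm (iii)}] If $G_0 = {\rm PSp}_n(q)$ with $q$ odd, then $d_G(H) = 2\rho\,(1+\sqrt{2/n}\,)+O(1)$.
\end{itemize}
\end{theorem}

\begin{remk}\label{r:main}
We add some comments on the scope of these results.
\begin{itemize}
\item[(a)] The estimates are uniform in the rank, the field and the subgroup. In particular, $H$ need not be maximal. They are of interest when $\rho$ is large, and they say nothing new about groups of bounded rank. The constants are not computed, and the proofs depend on the classification of finite simple groups.
\item[(b)] If $H$ is the stabilizer of a $1$-space in ${\rm PSp}_{2r}(q)$ with $q$ odd, then $\rho = r+O(1)$ and (iii) gives $d_G(H) = 2r+2\sqrt r+O(1)$. So the term $\sqrt{\rho}$ in Theorem \ref{t:main} cannot be improved. We do not determine the second order term for the other classical groups.
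\item[(c)] There is no such formula for symmetric groups. By \cite{FKR}, the subgroup $S_2\times S_{n-2}$ of $S_n$ has depth $4n/3+O(1)$, whereas $2\rho \sim n$.
\end{itemize}
\end{remk}

As consequences, we obtain the optimal form of the bound in \cite[Theorem 6]{B} and the relation between depth and base size.

\begin{corol}\label{c:main}
Let $G$ be an almost simple classical group of rank $r$ and let $H$ be a nontrivial core-free subgroup.
\begin{itemize}
\item[{\rm (i)}] We have $d_G(H) \le 2r+2\sqrt r+O(1)$, and this is best possible.
\item[{\rm (ii)}] If $G$ is unitary, symplectic or orthogonal and $b = b(G,H)$, then $b = 2\rho+O(1)$ and
\[
b-O(1) \le d_G(H) \le b+O(\sqrt b).
\]
\end{itemize}
\end{corol}

So in these three families, \eqref{e:base} overestimates every large depth by a factor of about $2$. The reason is that only half of the natural module has to be fixed in order to see any given irreducible character.

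\begin{theorem}\label{t:fix}
Let $I$ be the isometry group of a nondegenerate symplectic, unitary or orthogonal space $V$ of dimension $n$ over a finite field. Then every irreducible $\mathbb{C}I$-module has a nonzero vector that is fixed by the pointwise stabilizer of some subspace of $V$ of dimension at most
\[
\ell(n) = \tfrac12\left(n+1+\sqrt{2n+1}\right).
\]
\end{theorem}

\begin{remk}\label{r:fix}
The least dimension that works for a given character is a first occurrence index in the theta correspondence, and it is closely related to the character level of Guralnick, Larsen and Tiep \cite{GLT}. In odd characteristic, Theorem \ref{t:fix} could also be extracted from the conservation relation of Pan \cite{Pan} and its link with Hecke algebra parameters, due to Ma, Qiu and Zou \cite{MQZ}. The role of cuspidal unipotent characters in this theory goes back to Adams and Moy \cite{AM}. In Section \ref{s:fix} we prove the link that we need in all characteristics, by applying the doubling method to a dual polar graph.
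\end{remk}

Our last result concerns even depth. Every even number is the depth of a subgroup of some finite group \cite{JBH}, and Burness \cite[Remark 13]{B} asks whether every even number greater than $2$ occurs in an almost simple group. Depth $4$ occurs in $S_{10}$ by \cite[Remark 4]{B}, so the following theorem gives a positive answer.

\begin{theorem}\label{t:even}
If $m \ge 3$, then the subgroup $A_4\times S_{4m-5}$ of $S_{4m-1}$ has depth $2m$.
\end{theorem}

We prove Theorem \ref{t:fix} in Section \ref{s:fix}. In Section \ref{s:small} we show that a subgroup of small index in a classical group lies between the pointwise and setwise stabilizers of a canonical subspace. These results are combined in Section \ref{s:main} to prove Theorems \ref{t:main} and \ref{t:class}, and Theorem \ref{t:even} is proved in Section \ref{s:even}.

\section{Preliminaries}\label{s:prel}

\subsection{Depth}

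Let $H$ be a nontrivial core-free subgroup of $G$ and set $\pi = (1_H)^G$. Since $(\chi_H)^G = \chi\pi$, we have
\begin{equation}\label{e:M}
M^{(2m-1)}_{\alpha,\chi} = \la \alpha^G\pi^{m-1},\chi\ra, \qquad M^{(2m)}_{\alpha,\beta} = \la \alpha^G\pi^{m-1},\beta^G\ra
\end{equation}
for $\alpha,\beta\in\Irr(H)$ and $\chi\in\Irr(G)$. We say that a character \emph{has a fixed vector} for a subgroup $S$ if its restriction to $S$ contains $1_S$. Thus $\chi$ is a constituent of $\pi^m$ if and only if it has a fixed vector for an intersection of $m$ conjugates of $H$. Let $c(G,H)$ be the least $m$ such that $\pi^m$ contains every irreducible character of $G$.

\begin{lem}\label{l:c}
If $c = c(G,H)$, then $2c-1 \le d_G(H) \le 2c+2$.
\end{lem}

\begin{proof}
If $M^{(2m-1)}$ is positive, then $c\le m$, as we see by taking $\alpha = 1_H$ in \eqref{e:M}. This gives the lower bound. Conversely, $M^{(2c+1)}_{\alpha,\chi} = \la \pi^c,\overline{\alpha^G}\chi\ra$ is always positive.
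\end{proof}

\subsection{Classical groups}\label{ss:class}

Let $V$ be a vector space of dimension $n$ over $\F_q$, where $q$ is a power of the prime $p$. Either $V$ has no form (the \emph{linear} case), or it has a nondegenerate symplectic, unitary or quadratic form. Note that $q$ is a square in the unitary case. A quadratic form is required to have a nondegenerate polar form, and sesquilinear forms are linear in the first variable.

We write $I = I(V)$ for the isometry group, and $\O = \O(V)$ for the corresponding group ${\rm SL}(V)$, ${\rm Sp}(V)$, ${\rm SU}(V)$ or $\O^{\epsilon}_n(q)$. Let $\Gamma$ be the group of semisimilarities of $V$, extended by the inverse-transpose map in the linear case. If $n>8$, then $\Aut({\rm P}\O) = \Gamma/\F_q^{\times}$ (see \cite[Chapter 2]{KL}). The pointwise stabilizer of $W$ in a group $J$ is denoted by $J_{(W)}$.

In the linear case, set $V^\sharp = V\oplus V^*$, with the quadratic form $(v,\phi)\mapsto\phi(v)$. A subspace of $V^\sharp$ is \emph{graded} if it has the form $W = W_+\oplus W_-$ with $W_+\le V$ and $W_-\le V^*$, and a linear map between such subspaces is graded if it respects these decompositions. In the other cases, set $V^\sharp = V$ and regard all subspaces and linear maps as graded. In every case, $\Gamma$ permutes the graded subspaces of $V^\sharp$.

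A \emph{copy} of a graded subspace $Y$ is its image under an injective graded isometry $Y \to V^\sharp$. Suppose $n$ is large and $k=\dim Y\le n/10$. By Witt's lemma, every such isometry extends to an element of $\O$. Choosing the images of a basis one at a time, we obtain
\begin{equation}\label{e:orb}
q^{kn-O(k^2)} \le |\O:\O_{(Y)}| \le q^{kn}.
\end{equation}

Suppose $V$ has a form, $x \in V$ is singular and $y\in x^\perp$. We write $g_{x,y}\in\O$ for an Eichler transformation. This is a unipotent element that fixes $\la x,y\ra^\perp$ pointwise and acts on $x^\perp$ by $v\mapsto v+(v,y)x$. If $E$ is a totally singular subspace, then $U_E$ denotes the group of isometries that act trivially on both $E$ and $E^\perp/E$.

We need two known results. The first follows from Aschbacher's theorem \cite{Asch}, the orders of the geometric subgroups in \cite[Chapter 4]{KL} and Liebeck's bound \cite{Lie} for the remaining subgroups. For the second, see \cite{JP}.

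\begin{prop}\label{p:known}
Let $X$ be a space as above, of sufficiently large dimension.
\begin{itemize}
\item[{\rm (i)}] Let $R\le I(X)$ be irreducible with $|R|>|I(X)|^{2/3}$. Then either $R\ge\O(X)$, or $X$ is symplectic, $q$ is even and $R$ preserves a quadratic form that polarizes to the form on $X$.
\item[{\rm (ii)}] The space $H^1(\O(X),X^*)$ has dimension $1$ over $\F_q$ if $X$ is symplectic and $q$ is even, and it is zero otherwise.
\end{itemize}
\end{prop}

\subsection{Subgroups of large index}

The next result disposes of the cases in which $\rho$ is bounded. Its proof uses the probabilistic method of Liebeck and Shalev \cite{LS99}.

\begin{prop}\label{p:bdd}
Let $\delta>0$, let $G$ be an almost simple group of Lie type with socle $G_0$, and let $H$ be core-free. If $G_0$ has rank at most $1/\delta$, or if $|G_0:H\cap G_0|\ge|G_0|^\delta$, then $b(G,H)$ is bounded in terms of $\delta$.
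\end{prop}

\begin{proof}
We have $b(G,H)\le6$ for exceptional groups \cite{BLS} and $b(G,H)\le 2r+15$ for classical groups of rank $r$ (see \cite[Section 3.4]{B}). So we may assume that $G_0$ is classical, and that its rank is large in terms of $\delta$.

Let $\pi_0$ be the permutation character of $G_0$ on the cosets of $H\cap G_0$, and set $D = \pi_0(1)$. Each $\chi\in\Irr(G_0)$ occurs in $\pi_0$ at most $\chi(1)$ times, and $\sum_\chi\chi(1)^{-2}\le2$ by \cite[Theorem 1.1]{LS05}. Hence the constituents of degree at most $D^{1/8}$ have total degree at most $2D^{1/2}$. By \cite[Theorem A]{LT}, there is an absolute constant $\gamma>0$ such that
\[
|\chi(g)|\le\chi(1)^{1-\gamma\log|g^{G_0}|/\log|G_0|}
\]
for all $\chi \in \Irr(G_0)$ and $g \in G_0$. Applying this to the other constituents, we get
\[
\pi_0(g)/D\le 2D^{-1/2}+|g^{G_0}|^{-\gamma\delta/8}\le|g^{G_0}|^{-\delta'}
\]
for all $g\ne1$, where $\delta'>0$ depends only on $\delta$. Let $m = \lceil2/\delta'\rceil$. The probability that $m$ random cosets are all fixed by some element of prime order is at most $\sum|\mathcal C|^{-1}$, where $\mathcal C$ runs over the classes of such elements. This sum is less than $1$ by \cite[Proposition 2.2]{B07}. So some intersection $H_1$ of $m$ conjugates of $H$ satisfies $H_1\cap G_0=1$.

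If $x\in G_0$, then $H_1\cap H_1^x$ centralizes $x$. Choosing generators $x,y$ for $G_0$, we conclude that $H_1\cap H_1^x\cap H_1^y=1$ and $b(G,H)\le3m$.
\end{proof}

\section{Fixed vectors: Proof of Theorem \ref{t:fix}}\label{s:fix}

In this section, $V$ is symplectic, unitary or orthogonal, and we set $e=1$, $\frac12$ or $0$, respectively. Let $\tau(g) = q^{\dim\ker(g-1)}$ be the permutation character of $I$ on $V$. For $\chi\in\Irr(I)$, let $t(\chi)$ be the least $t \ge 0$ with $\la\chi,\tau^t\ra\ne0$. This is the least dimension of a subspace $W$ such that $\chi$ has a fixed vector for $I_{(W)}$. In particular, $t(\chi)\le n$.

\subsection{Cuspidal characters}

We say that $\chi$ is \emph{cuspidal} if it has no fixed vector for any $U_E$ with $E\ne0$. Let $\mathcal T$ be the set of $g\in I$ such that $g-1$ has rank $1$. Then $\sum_{g \in \mathcal T} g$ acts on a module affording $\chi$ as the scalar
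\[
\theta = \sum_{g\in\mathcal T}\chi(g)/\chi(1).
\]
Throughout this subsection, $\chi$ is cuspidal and $t=t(\chi)$. We first express $\theta$ in terms of $t$.

\begin{lem}\label{l:polar}
We have
\[
(q-1)\theta+q^e-1 = q^{n+e-t}-q^t.
\]
In addition, the sum of $\chi(g)$ over all $g \in I$ with $\ker(g-1)=0$ is a nonzero real number of sign $(-1)^t$.
\end{lem}

\begin{proof}
Give $V\oplus V$ the difference of the forms on its two summands, and let $\Lambda$ be the set of its totally singular $n$-spaces. Join two members of $\Lambda$ if they meet in dimension $n-1$. By \cite[Section 9.4]{BCN}, this graph is distance-regular, with distance $\partial(L,L') = n-\dim(L\cap L')$ and intersection numbers
\[
c_i = \frac{q^i-1}{q-1},\qquad a_i = (q^e-1)c_i,\qquad b_i = \frac{q^{n+e}-q^{i+e}}{q-1}.
\]
Let $\mathcal A$ be its adjacency operator. The graph $L_g = \{(v,gv) : v \in V\}$ of an element $g\in I$ lies in $\Lambda$, and $\partial(L_g,L_h)$ is the rank of $g-h$. Define $\phi:\Lambda\to\mathbb C$ by setting $\phi(L_g)=\chi(g)$, and $\phi(L) = 0$ for all other $L$.

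We claim that $\mathcal A\phi=\theta\phi$. At $L_g$, this is the identity $\sum_{h\in\mathcal T}\chi(gh)=\theta\chi(g)$. Now suppose $L$ is not of the form $L_g$. Then $E=\{v:(0,v)\in L\}$ is nonzero and totally singular. If $(v,w)\in L$ and $u\in U_E$, then $w\in E^\perp$ and so $uw-w\in E$. Therefore $(1,u)$ fixes $L$, while it maps $L_g$ to $L_{ug}$. So the set of $g$ with $L_g$ adjacent to $L$ is a union of cosets of $U_E$. Since $\chi$ is cuspidal, its sum over each coset is zero, and the claim follows.

For $m\in\mathbb Z$, set $f_m(L) = q^{-m\partial(L,L_1)}$. The intersection numbers give
\[
(q-1)\mathcal Af_m = (q^m-1)(1+q^{e-m})f_{m-1}+(q^{n+e-m}-q^m-q^e+1)f_m.
\]
If $m\ge0$, then $\sum_L\phi(L)f_m(L) = q^{-mn}|I|\la\chi,\tau^m\ra$. This is nonzero for $m=t$, and it is zero for $m=t-1$ when $t \ge 1$. Take $m=t$ and pair the displayed identity with $\phi$. The first term on the right contributes nothing and $\mathcal A$ is symmetric, so we obtain the formula for $\theta$.

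By \cite[Theorem 9.4.3]{BCN}, this formula says that $\theta=\theta_t$, where $\theta_0>\cdots>\theta_n$ are the eigenvalues of $\mathcal A$. The sum in the second assertion is the sum of $\phi$ over the vertices at distance $n$ from $L_1$. It is therefore a positive multiple of the last term of the standard sequence of $\theta_t$. This sequence starts with $1$, ends with a nonzero term and has exactly $t$ sign changes \cite[Section 4.1]{BCN}.
\end{proof}

Let $V^+ = V\perp\la x,y\ra$, where $x$ and $y$ are singular and $(x,y)=1$. The stabilizer $P$ of $\la x\ra$ in $I(V^+)$ acts on $x^\perp/\la x\ra = V$, so we may inflate $\chi$ to $P$. Let $\chi^+$ be the character of $I(V^+)$ induced from this inflation.

\begin{lem}\label{l:hecke}
The character $\chi^+$ is the sum of two irreducible characters, and the ratio of their degrees is $q^{2t-n-e}$.
\end{lem}

\begin{proof}
Consider the pairs $(Z,\iota)$, where $Z$ is a singular $1$-space of $V^+$ and $\iota:V\to Z^\perp/Z$ is an isometry. Then $\chi^+$ is afforded by the space of functions $f$ from these pairs to a module affording $\chi$ such that $f(Z,\iota g)=g^{-1}f(Z,\iota)$ for all $g\in I$.

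Call two singular $1$-spaces $Z,Z'$ \emph{opposite} if they are not orthogonal. In this case, both $Z^\perp/Z$ and $Z'^\perp/Z'$ are naturally identified with $(Z+Z')^\perp$, which gives an isometry $\iota_{Z,Z'}$ from the first to the second. Define an endomorphism $T$ by
\[
(Tf)(Z,\iota) = \sum_{Z'\text{ opposite }Z}f(Z',\iota_{Z,Z'}\,\iota).
\]
The orbits of $P$ on singular $1$-spaces are $\{\la x\ra\}$, the other spaces orthogonal to $x$, and the spaces opposite $\la x\ra$. In Mackey's formula, the second orbit contributes nothing because $\chi$ is cuspidal. So the endomorphism algebra has basis $1,T$, and $T^2 = aT+a'$ for some scalars $a,a'$.

The spaces opposite $\la x\ra$ are spanned by the singular vectors $z = y+v+\lambda x$ with $v\in V$, and there are $q^e$ values of $\lambda$ for each $v$. Hence $a'=q^{n+e}$.

Such a space is also opposite $\la y\ra$ if and only if $\lambda\ne0$. In this case, $\iota_{\la x\ra,\la z\ra}$ sends $w\in V$ to the class of $w-(w,v)x$. Adding $\lambda^{-1}(w,v)z$ makes this vector orthogonal to $y$, so $\iota_{\la z\ra,\la y\ra}\iota_{\la x\ra,\la z\ra}$ is the map
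\[
w\mapsto w+\lambda^{-1}(w,v)v
\]
of $V$. It is the identity for the $q^e-1$ choices of $z$ with $v=0$. For $v\ne0$, a map of this form is an isometry precisely when $z$ is singular, and each element of $\mathcal T$ arises from exactly $q-1$ pairs $(v,\lambda)$. Therefore $a = q^e-1+(q-1)\theta$.

By Lemma \ref{l:polar}, the eigenvalues of $T$ are $q^{n+e-t}$ and $-q^t$. The eigenspaces are the two irreducible summands, and the result follows because $T$ has trace zero.
\end{proof}

\begin{prop}\label{p:cusp}
If $n\ge5$, then $|2t-n-e|\le\sqrt{2n+1}$.

More precisely, suppose $V$ is symplectic, $q$ is odd and $\chi$ lies in the Lusztig series of $s_0\in{\rm SO}_{n+1}(q)$. If the $1$-eigenspace of $s_0$ has dimension $2j(j+1)+1$, then $|2t-n-1|=2j+1$.
\end{prop}

\begin{proof}
We may assume $2t\ne n+e$. Let $I^\circ \le I$ correspond to the identity component of the algebraic group. Thus $I^\circ=I$ unless $V$ is orthogonal, in which case $I^\circ$ has index $2$ and is disjoint from $\mathcal T$. In the latter case $\theta\ne0$ by Lemma \ref{l:polar}, so $\chi$ is irreducible on $I^\circ$.

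The restriction of $\chi^+$ to $I(V^+)^\circ$ is Harish-Chandra induced from the cuspidal character $1\otimes\chi$ of the maximal Levi subgroup ${\rm GL}_1(q)\times I^\circ$, so it has at most two constituents. Hence the two constituents of $\chi^+$ remain irreducible. Next take a regular embedding into a group with connected centre, and a cuspidal character of the corresponding Levi subgroup lying over $1\otimes\chi$. Its Harish-Chandra induction restricts to a sum of conjugates of $\chi^+$. So it also has two constituents, whose degrees have ratio $q^{2t-n-e}$.

We now use the Jordan decomposition of characters. For classical groups with connected centre, this multiplies all degrees in a Lusztig series by the same constant, takes cuspidal characters to cuspidal unipotent characters, and commutes with Harish-Chandra induction (see \cite[Chapter 8]{Lus} and \cite[Sections 3.2 and 4.7]{GM}). Since $1\otimes\chi$ is trivial on ${\rm GL}_1(q)$, its semisimple label has the form $s=(1,s_0)$. The connected centralizers of $s$ in the dual group and in the dual Levi subgroup differ only in the factor that acts on the $1$-eigenspace. In the smaller centralizer, this factor is a classical group with a cuspidal unipotent character. By Lusztig's classification (see \cite[Section 13.7]{Car} and \cite[Chapter 8]{Lus}), the possibilities for this factor and for the resulting ratio of degrees are as follows:
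\[
\begin{array}{ll} \hline
\text{Factor} & \text{Ratio} \\ \hline
\text{type $B$ or $C$, of rank } j(j+1)\le n/2 & q^{2j+1}\\
\text{type $D$ or ${}^2D$, of rank } j^2\le n/2 & q^{2j}\\
\text{unitary, of dimension } j(j+1)/2\le n & q^{j+1/2} \\ \hline
\end{array}
\]
So $|2t-n-e|$ is the exponent in the second column, which is at most $\sqrt{2n+1}$.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{t:fix}]
If $n\le4$, then $t(\chi)\le n\le\ell(n)$. So by Proposition \ref{p:cusp}, the theorem holds for cuspidal characters.

Now let $\chi\in\Irr(I)$ be arbitrary. Choose a totally singular subspace $E$ that is maximal subject to $\chi$ having a fixed vector for $U_E$. Write $E^\perp=E\perp V_0$, so that $I_{(E)} = U_E\rtimes I(V_0)$. By the maximality of $E$, every constituent of $I(V_0)$ on the $U_E$-fixed vectors is cuspidal. So there is a nonzero vector fixed by $U_E\,I(V_0)_{(W_0)}$ for some $W_0\le V_0$ with $\dim W_0\le\ell(\dim V_0)$. This group contains $I_{(E+W_0)}$, and
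\[
\dim(E+W_0)\le\dim E+\ell(n-2\dim E)\le\ell(n). \qedhere
\]
\end{proof}

\subsection{Extremal characters}

The following result is needed for part (iii) of Theorem \ref{t:class}.

\begin{prop}\label{p:ext}
Let $q$ be odd and $j\ge2$. For some $n\in\{2j(j+1),\,2j(j+1)+2\}$, the group ${\rm Sp}_n(q)$ has an irreducible character $\chi$ with $t(\chi)=n/2+j+1$.
\end{prop}

\begin{proof}
Let $n=2j(j+1)$ and let $\chi$ be the cuspidal unipotent character of ${\rm Sp}_n(q)$. Consider the Levi subgroup $L=S\times{\rm Sp}_n(q)$ of ${\rm Sp}_{n+2}(q)$, where $S$ is a torus of order $q+1$, and choose $\xi\in\Irr(S)$ with $\xi^2\ne1$. The semisimple label of $\xi\otimes\chi$ has centralizer dual to $L$. So if $R_L$ denotes Lusztig induction, then $\chi'=-R_L(\xi\otimes\chi)$ is irreducible \cite[Chapter 13]{DM}, and it is cuspidal because $S$ is anisotropic \cite[Section 3.2]{GM}. By Proposition \ref{p:cusp},
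\[
t(\chi)\in\{j^2,(j+1)^2\},\qquad t(\chi')\in\{j^2+1,(j+1)^2+1\}.
\]

In each group, let $\omega$ be the indicator function of the elements that do not have $1$ as an eigenvalue. Since $\omega(g)$ depends only on the semisimple part of $g$, the Lusztig restriction of $\omega$ to $L$ is its ordinary restriction \cite[Chapter 12]{DM}. Hence
\[
\la\chi',\omega\ra = -\la\xi,\omega\ra\la\chi,\omega\ra = \la\chi,\omega\ra/(q+1).
\]
By Lemma \ref{l:polar}, the integers $t(\chi)$ and $t(\chi')$ have the same parity. So one of them takes the larger of its two possible values, as required.
\end{proof}

\section{Subgroups of small index}\label{s:small}

Fix a small absolute constant $\eta\le1/300$, chosen so that the term $O(k^2)$ in \eqref{e:orb} is at most $kn/4$ whenever $k\le3\eta n$. Set $\epsilon=\eta/10$.

\begin{prop}\label{p:small}
Assume that $n$ is sufficiently large, and that $q$ is odd if $V$ is symplectic. Let $J$ be a subgroup of $\O$ of index at most $q^{\epsilon n^2}$. Let $Y \le V^\sharp$ be the sum of all $J$-invariant subspaces of $V$ (and of $V^*$ in the linear case) of dimension at most $n/2$. Then $\dim Y\le2\eta n$ and $\O_{(Y)}\le J$.
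\end{prop}

\begin{proof}
\emph{Step 1. The large composition factor.}

Suppose $J$ stabilizes a subspace of $V$ or $V^*$ of dimension between $\eta n$ and $n/2$, and take $i=\lfloor\eta n\rfloor$ independent vectors in it. The $J$-orbit of this $i$-tuple has size at most $q^{in/2}$. By \eqref{e:orb}, it follows that $|\O:J|\ge q^{in/4}$, which is a contradiction. So the invariant subspaces of $V$ of dimension at most $n/2$ are closed under sums and have dimension less than $\eta n$. The same holds in $V^*$, and the bound on $\dim Y$ follows.

If $V$ has a form, set $B=Y^\perp$ and $A=B\cap Y$. In the linear case, let $B\le V$ be the annihilator of $Y_-$ and set $A=B\cap Y_+$. By duality,
\begin{equation}\label{e:min}
\text{$B$ is the smallest $J$-invariant subspace of $V$ of dimension at least $n/2$.}
\end{equation}
Hence $X=B/A$ is an irreducible $J$-module, of dimension at least $(1-2\eta)n$.

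We say that $Y$ is \emph{defective} if $V$ is orthogonal, $q$ is even and $A$ is not totally singular. In this case, $X$ is a symplectic space and the singular vectors of $A$ form a hyperplane $A_0$ of $A$. Otherwise, $X$ is a space of the same kind as $V$, and we set $A_0=A$. Put $L=\O_{(Y)}$ and $N=J\cap L$. In every case, $L$ induces $\O(X)$ on $X$, and the kernel $U$ of this action is a $p$-group.

\medskip
\noindent\emph{Step 2. We have $L=NU$.}

The image of $N$ in $\O(X)$ has index at most $q^{\epsilon n^2}$, so its order exceeds $|I(X)|^{2/3}$. We may therefore apply Proposition \ref{p:known}(i) to the image $R$ of $J$ in $I(X)$.

Suppose $Y$ is defective and $R$ preserves a quadratic form on $X$ with the given polar form. Pull this form back to $B$ and subtract the quadratic form of $V$. The result is the square of a nonzero $J$-invariant linear functional on $B$, and its kernel contradicts \eqref{e:min}. Hence $R\ge\O(X)$. Since $N$ is normal in $J$, its image is a noncentral normal subgroup of the quasisimple group $\O(X)$. So $N$ induces $\O(X)$.

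\medskip
\noindent\emph{Step 3. The structure of $U$.}

Each $g\in U$ acts on $B$ as $1+\hat g$ for some $\hat g\in\Hom(X,A_0)$. We claim that every maximal $\F_p\O(X)$-submodule of $U/[U,U]$ is the image of
\begin{equation}\label{e:max}
\{g\in U:\hat g(X)\le A_1\}
\end{equation}
for some hyperplane $A_1$ of $A_0$, possibly after interchanging $V$ and $V^*$ in the linear case.

In the linear case, a calculation with block matrices gives
\[
U/[U,U]\cong\Hom(X,A)\oplus\Hom(X^*,A'),
\]
where $A'$ is the analogue of $A$ in $V^*$.

Now suppose $V$ has a form. Then $U\le U_{A_0}$, and $U$ contains the kernel $Z$ of the action of $U_{A_0}$ on $A_0^\perp$. The group $U/Z$ is generated by the images of the $g_{x,y}$ with $x\in A_0$ and $y\in B$, and it is a direct sum of $\dim A_0$ copies of $B/A_0$. The commutators of the $g_{x,y}$ generate $Z$; here we use the assumption that $q$ is odd in the symplectic case. Thus $Z=[U,U]$. If $Y$ is not defective, then $U/Z\cong\Hom(X,A_0)$. If $Y$ is defective, then $B/A_0$ is the orthogonal module for ${\rm Sp}(X)$, whose unique maximal submodule is $A/A_0$. So in both cases, the largest semisimple quotient of $U/Z$ is $\Hom(X,A_0)$.

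Finally, $X$ is irreducible over $\F_p$, with endomorphism ring $\F_q$, and in the linear case it is not isomorphic to $X^*$ over $\F_p$. The claim follows.

\medskip
\noindent\emph{Step 4. We have $N=L$.}

Suppose not, and let $K$ be a maximal subgroup of $L$ containing $N$. Then $L=KU$, so $K\cap U$ is normal in $L$ and $U/(K\cap U)$ is an irreducible $\F_p\O(X)$-module. By Step 3, we may assume that $K\cap U$ is the group in \eqref{e:max}. Then $K$ acts on $B/A_1$ through $K/(K\cap U)\cong\O(X)$.

The module $B/A_1$ has the trivial submodule $A/A_1$, with quotient $X$. Here $A/A_1$ has dimension $2$ if $Y$ is defective, and dimension $1$ otherwise. By Proposition \ref{p:known}(ii), this exceeds the dimension of $H^1(\O(X),X^*)$. So $B/A_1$ has a nonzero trivial quotient, and thus $[B,N]<B$. But $[B,N]$ is $J$-invariant and maps onto $X$, which contradicts \eqref{e:min}.
\end{proof}

\section{Proof of Theorems \ref{t:main} and \ref{t:class}}\label{s:main}

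\subsection{Reduction}\label{ss:red}

Let $G$ be an almost simple group of Lie type with socle $G_0$, and let $H$ be a nontrivial core-free subgroup. We have $1 < \rho\le b(G,H)$. In view of \eqref{e:base}, the estimates in Theorems \ref{t:main} and \ref{t:class} and Corollary \ref{c:main} are trivial when $b(G,H)$ is bounded. So by Proposition \ref{p:bdd}, we may assume that $G_0={\rm P}\O(V)$, that $n$ is large, and that the preimage $J$ of $H\cap G_0$ in $\O$ has index at most $q^{\epsilon n^2/2}$.

We call the case where $V$ is symplectic and $q$ is even the \emph{special case}. In every other case, define $Y$ as in Proposition \ref{p:small} and set $k=\dim Y$.

In the special case, let $\hat V$ be an orthogonal space of plus type and dimension $n+2$, and let $u\in\hat V$ be a nonsingular vector defined over $\F_2$. Then $G_0$ is the stabilizer of $u$ in $\O(\hat V)$, we have $V=u^\perp/\la u\ra$, and $\Aut(G_0)$ acts semilinearly on $\hat V$, fixing $u$. We apply Proposition \ref{p:small} to $J\le\O(\hat V)$. This gives a subspace $Y$ of $\hat V$ containing $u$, and we set $k=\dim Y-1$.

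In every case, $H$ stabilizes $Y$ because it normalizes $J$, and $J$ contains the pointwise stabilizer of $Y$ in $\O$ (or in $\O(\hat V)$). Since $H$ is core-free, $1\le k\le n/100$. Now $|G:G_0|=q^{O(1)}$, so \eqref{e:orb} yields
\[
\log_q|G:H|=kn+O(k^2).
\]
Set $\nu=n$ in the linear case and $\nu=n/2$ otherwise. Then $\log_q|G|=\nu n+O(n)$, and hence
\begin{equation}\label{e:rho}
\rho=\nu/k+O(1).
\end{equation}
By Lemma \ref{l:c}, our task is to estimate $c=c(G,H)$.

\subsection{Lower bounds}

\begin{prop}\label{p:lower}
We have $ck\ge\nu-O(1)$. If $V$ is symplectic and $q$ is odd, then
\[
ck\ge n/2+\sqrt{n/2}-O(1).
\]
\end{prop}

\begin{proof}
In the special case, we work with $\hat V$ in place of $V$. An intersection of $c$ conjugates of $H$ contains the image of $\O_{(W)}$, where $W$ is a sum of $c$ images of $Y$. Note that $\dim W\le ck+1$.

Let $D$ be a subgroup of $\O$ that contains no nontrivial scalars, and let $\sigma$ be an irreducible character of $D$. (In the special case, we replace $D$ by $D\cap G_0$, and $\sigma$ will be linear.) Since $\pi^c$ contains every irreducible character of $G$, its restriction to $D$ contains $\sigma$. So $\sigma$ has a fixed vector for $D\cap\O_{(W)}$, for some $W$ as above. We will choose $\sigma$ to be of Gelfand--Graev type.

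Let $x_1,\ldots,x_a$ be a basis of a totally singular subspace (of $V$ itself in the linear case), and set $E_i=\la x_1,\ldots,x_i\ra$. Let $D$ be the group of elements of $\O$ that stabilize each $E_i$ and act trivially on each $E_i/E_{i-1}$. For $g\in D$, write $gx_{i+1}\equiv x_{i+1}+\gamma_i(g)x_i$ modulo $E_{i-1}$. Fix a nontrivial additive character $\psi$ of $\F_q$ and define a linear character of $D$ by
\[
\lambda(g)=\psi(\gamma_1(g)+\cdots+\gamma_{a-1}(g)).
\]

\medskip
\noindent\emph{Case 1. $V$ is linear.}

Take $\sigma=\lambda$, and let $B\le V$ and $B'\le V^*$ be the annihilators of $W_-$ and $W_+$. There are exactly $\dim W_-$ indices $i$ with $B\cap E_i\le E_{i-1}$, and exactly $\dim W_+$ indices $i$ with $B'\cap E_i^\perp\le E_{i+1}^\perp$. So if $\dim W<n-1$, then for some $1 \le i<n$ we can find $x\in B\cap E_i\setminus E_{i-1}$ and $\phi\in B'\cap E_i^\perp\setminus E_{i+1}^\perp$. The transvections $v\mapsto v+\mu\phi(v)x$ with $\mu\in\F_q$ lie in $D\cap\O_{(W)}$, and $\lambda$ is nontrivial on one of them. This is impossible, so $\dim W\ge n-1$.

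\medskip
\noindent\emph{Case 2. $V$ has a form.}

Set $V_0=E_a^\perp/E_a$ and $\sigma=\lambda\otimes\chi_0$, where $\chi_0$ is an irreducible character of the group induced by $D$ on $V_0$. Put $B=W^\perp$ and consider the chain
\[
0=E_0<\cdots<E_a\le E_a^\perp<\cdots<E_0^\perp=V.
\]
The codimension of $B$ in $V$ is the sum of the codimensions of its images in the factors of this chain. Let $B_0$ be its image in $V_0$.

Suppose $1\le i<a$ and $B$ has nonzero image in both $E_i/E_{i-1}$ and $E_i^\perp/E_{i+1}^\perp$. Choose $x\in B\cap E_i\setminus E_{i-1}$ and $y\in B\cap E_i^\perp\setminus E_{i+1}^\perp$. Then $g_{x,y}$ lies in $D\cap\O_{(W)}$, it acts trivially on $V_0$, and $\gamma_j(g_{x,y})\ne0$ if and only if $j=i$. After scaling $y$, the element $g_{x,y}$ acts in $\sigma$ as a scalar different from $1$. This is impossible, so
\begin{equation}\label{e:W}
\dim W\ge a-1+\dim(V_0/B_0).
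\end{equation}
The first assertion follows by taking $a$ to be the Witt index and $\chi_0=1$.

Finally, let $V$ be symplectic with $q$ odd, and let $j$ be maximal with $2j(j+1)+4\le n$. By Proposition \ref{p:ext}, we can choose $a\ge1$ and $\chi_0 \in \Irr({\rm Sp}(V_0))$ with $t(\chi_0)=n/2-a+j+1$. The transvections with centre in $B\cap E_a^\perp$ lie in $D\cap\O_{(W)}$ and in the kernel of $\lambda$. They induce all the transvections of $V_0$ with centre in $B_0$, and these generate the pointwise stabilizer of $B_0^\perp$ in ${\rm Sp}(V_0)$. So $\chi_0$ has a fixed vector for this stabilizer, which means that $\dim(V_0/B_0)\ge t(\chi_0)$. Now \eqref{e:W} gives $\dim W\ge n/2+j$, and $j=\sqrt{n/2}+O(1)$.
\end{proof}

\subsection{Intersections of subspace stabilizers}

In this subsection, $V$ is any space as in Section \ref{ss:class} with $n$ large, and $Y$ is any graded subspace of $V^\sharp$ of dimension $k$, where $1\le k\le n/100$. We show that, after a bounded number of copies of $Y$ have been stabilized, each further copy fixes $k$ more dimensions. Similar constructions are used for primitive subspace actions in \cite{LS99,HLM}.

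We will use the following observation. Every symplectic, unitary or quadratic form on a space $Z$ is the \emph{symmetrization} of a sesquilinear form $\beta$. That is, it is given by $\beta(z,z')-\beta(z',z)$, by $\beta(z,z')+\overline{\beta(z',z)}$ or by $\beta(z,z)$, respectively. It is therefore induced by a linear map from $Z$ to an orthogonal sum of $\dim Z$ hyperbolic planes. In the linear case, the same holds for graded maps and graded hyperbolic planes, with $\beta$ a pairing between $Z_+$ and $Z_-$.

\begin{lem}\label{l:def}
Let $Z$ be a graded subspace with an injective graded linear map to $Y$. Then $Z$ can be obtained from at most $12$ copies of $Y$ by taking sums and intersections.
\end{lem}

\begin{proof}
We can write $Z$ as the intersection of two graded subspaces, each with a graded linear bijection to $Y$. So it suffices to obtain $Z$ from six copies when there is such a bijection $Z\to Y$. Pull back the form on $Y$ to $Z$ and subtract the form on $Z$. The difference $\kappa$ is the symmetrization of some $\beta$. On $Z\oplus Z$, consider the symmetrization of
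\[
\beta(z_1,z_1')+\beta(z_2,z_2')-\beta(z_1,z_2').
\]
It restricts to $\kappa$ on each summand and on the diagonal.

Choose mutually orthogonal subspaces $X,X'$ of $Z^\perp$, each an orthogonal sum of $2k$ graded hyperbolic planes. By the observation above, there are graded maps $\sigma_1,\sigma_2:Z\to X$ such that $\sigma_1$, $\sigma_2$ and $\sigma_3=\sigma_1+\sigma_2$ all induce $\kappa$. Then each $Y_i=\{z+\sigma_iz:z\in Z\}$ is a copy of $Y$, and
\[
z=(z+\sigma_1z)+(z+\sigma_2z)-(z+\sigma_3z).
\]
So $Z\le Y_1+Y_2+Y_3\le Z\oplus X$. Repeating this with $X'$ and intersecting the two sums, we obtain $Z$.
\end{proof}

\begin{lem}\label{l:rigid}
Let $Z_1,\ldots,Z_m$ be independent subspaces of a vector space over $\F_q$, where $m \ge 2$, $\dim Z_1=\dim Z_2=a\ge1$ and $\dim Z_i\le a$ for all $i$. Then there are four further subspaces of dimension $a$ with the following property. Any semilinear bijection that stabilizes all $m+4$ subspaces is linear and acts as a scalar on $Z_1\oplus\cdots\oplus Z_m$.
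\end{lem}

\begin{proof}
Choose surjective linear maps $\phi_i:Z_1\to Z_i$, with $\phi_1=1$. The ring $\End(Z_1)$ is generated by three elements $\alpha_1,\alpha_2,\alpha_3$, namely a generator of $\F_q^\times$, a nilpotent Jordan block and its transpose. We take the subspaces
\[
\{\phi_1z+\cdots+\phi_mz:z\in Z_1\},\qquad\{z+\phi_2\alpha_jz:z\in Z_1\}\quad(j=1,2,3).
\]
If $g$ stabilizes the first of these and each $Z_i$, then $g\phi_i=\phi_ig$ on $Z_1$ for all $i$. If it also stabilizes the other three, then $g|_{Z_1}$ commutes with each $\alpha_j$. So $g$ is linear and is a scalar on $Z_1$, and it is the same scalar on every $Z_i$.
\end{proof}

Let us say that a set of subspaces \emph{controls} $W$ if their common stabilizer in $\Gamma$ is contained in $\F_q^\times I_{(W)}$.

\begin{prop}\label{p:control}
The following hold.
\begin{itemize}
\item[{\rm (i)}] If $V$ has a form, then every subspace $W$ is controlled by $(\dim W)/k+O(1)$ copies of $Y$.
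\item[{\rm (ii)}] In the linear case, there is an integer $0 \le s \le n$ such that every graded subspace $W$ with $\dim W_+\le n-s$ and $\dim W_-\le s$ is controlled by $n/k+O(1)$ copies of $Y$.
\end{itemize}
\end{prop}

\begin{proof}
First consider (i). Let $X=Z_1\oplus Z_2$ be an orthogonal sum of $k$ hyperbolic planes, where $\dim Z_1=\dim Z_2=k$. Write the projection of $W$ to $X^\perp$ as $W_0\oplus W_1\oplus\cdots\oplus W_m$, where $\dim W_0<k$ and $\dim W_i=k$ for $i\ge1$. For each $i\ge1$, there is a linear map $\sigma_i:W_i\to X$ such that
\[
Y_i=\{w+\sigma_iw:w\in W_i\}
\]
is a copy of $Y$. The subspaces $Z_1,Z_2,W_0,Y_1,\ldots,Y_m$ are independent and their sum is $X+W$. Let us apply Lemma \ref{l:rigid} to them. By Lemma \ref{l:def}, we can force $Z_1$, $Z_2$, $W_0$ and the four further subspaces to be stabilized by using a bounded number of copies of $Y$. An element of $\Gamma$ that stabilizes these copies and each $Y_i$ is then linear, and it is a scalar on $X+W$. Dividing by this scalar gives a similarity that fixes $X$ pointwise, which is an isometry since $X$ is nondegenerate.

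Now consider (ii). Set $a=\dim Y_+$ and $b=\dim Y_-$. By duality, we may assume $a\ge b$. Put $m=\lfloor n/k\rfloor-1$ and $s=mb$, and let $X$ be an orthogonal sum of $b$ graded hyperbolic planes. Every pairing between an $a$-space and a $b$-space is induced by a graded map to $X$.

Since $mk\le n-k$, the projection of $W$ to $X^\perp$ is contained in a subspace $W_0\oplus W_1\oplus\cdots\oplus W_m$ of $X^\perp$ of the following form. For $i\ge1$, the subspace $W_i$ is graded, with components of dimension $a$ and $b$. And $W_0$ is a subspace of $V$ of dimension at most $n-mk<4a$, which we write as a direct sum of four subspaces of dimension at most $a$. Define the copies $Y_i$ as before. We apply Lemma \ref{l:rigid} in $V$ to the $(Y_i)_+$, together with $X_+$ and the summands of $W_0$. If $b>0$, then we also apply it in $V^*$ to the $(Y_i)_-$ and $X_-$. By Lemma \ref{l:def}, a bounded number of copies of $Y$ suffice for all the subspaces involved other than the components of the $Y_i$.

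Suppose $g \in \Gamma$ stabilizes these copies and each $Y_i$. Then $g$ stabilizes a nonzero subspace of $V$, so it preserves the grading and stabilizes each $(Y_i)_{\pm}$. Hence $g$ is linear, and after rescaling it fixes $X_++W_+$ pointwise. It is also a scalar on $X_-+W_-$. If $b>0$, then this scalar is $1$ because $X_+$ and $X_-$ are dually paired, and if $b=0$ then $W_-=0$.
\end{proof}

\subsection{Upper bounds}

We return to the notation of Section \ref{ss:red}. Let $\bar I$ be the image of $I(V)$ in $\Aut(G_0)$, and let $\bar I_{(W)}$ be the image of $I(V)_{(W)}$.

\begin{lem}\label{l:conj}
Suppose $V$ has a form and $W\le V$. Then some intersection of $(\dim W)/k+O(1)$ conjugates of $H$ is contained in $\bar I_{(W)}$.
\end{lem}

\begin{proof}
Outside the special case, every copy of $Y$ is stabilized by a conjugate of $H$, and we apply Proposition \ref{p:control}(i). In the special case with $Y\le u^\perp$, we argue in the same way with the $k$-space $Y/\la u\ra$ of $V$.

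It remains to treat the special case with $Y\not\le u^\perp$. Write $Y=P\perp Y_0$, where $P=\la u,u'\ra$ and $(u,u')=1$. Then $V_1=P^\perp$ is an orthogonal space, which we identify with $V$ as a symplectic space, and $\O(V_1)\le G_0$. Choose an image $Y'$ of $Y$ under $\O(V_1)$ with $Y\cap Y'=P$. Next choose a singular vector $x\in Y^\perp\setminus Y$. By Witt's lemma, $Y''=\la u,u'+x\ra+Y_0$ is an image of $Y$ under $G_0$. Observe that
\[
Y_1=(Y''+P)\cap V_1=Y_0+\la x\ra
\]
has dimension $k$. If $h\in\O(V_1)$, then an element of $G$ that stabilizes $Y$, $Y'$ and $hY''$ acts on $V_1$ as a semisimilarity stabilizing $hY_1$. So at the cost of two further conjugates of $H$, we can apply Proposition \ref{p:control}(i) to the subspace $Y_1$ of $V_1$.
\end{proof}

\begin{prop}\label{p:upper}
We have $c\le n/k+O(1)$ in the linear case, and $c\le\ell(n)/k+O(1)$ otherwise.
\end{prop}

\begin{proof}
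Let $\varphi\in\Irr(G)$. Set $G_1=G\cap\bar I$, which is normal in $\bar I$ because $\bar I/G_0$ is abelian. Let $\varphi_1$ be an irreducible constituent of the restriction of $\varphi$ to $G_1$, and let $\chi\in\Irr(\bar I)$ lie over $\varphi_1$.

If $V$ has a form, then by Theorem \ref{t:fix} the character $\chi$ has a fixed vector for $\bar I_{(W)}$, for some $W$ with $\dim W\le\ell(n)$. In the linear case, let $s$ be as in Proposition \ref{p:control}(ii). The group ${\rm GL}(V)$ has the same permutation character on $V$ and on $V^*$, and it has a regular orbit on $V^n$. So $\chi$ occurs in the permutation character on $V^{n-s}\times(V^*)^s$. Hence $\chi$ has a fixed vector for $\bar I_{(W)}$, for some graded $W$ with $\dim W_+\le n-s$ and $\dim W_-\le s$.

By Clifford's theorem, some $\bar I$-conjugate of $\varphi_1$ has a fixed vector for $G_1\cap\bar I_{(W)}$. Replacing $W$ by an image under $I(V)$, we may assume that $\varphi$ has a fixed vector for $G\cap\bar I_{(W)}$. By Lemma \ref{l:conj} or Proposition \ref{p:control}(ii), this group contains an intersection of the stated number of conjugates of $H$.
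\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorems \ref{t:main} and \ref{t:class}]
We combine Lemma \ref{l:c} with Propositions \ref{p:lower} and \ref{p:upper}. In the linear case, they give $d_G(H)=2n/k+O(1)$. In the other cases,
\[
\frac nk-O(1)\le d_G(H)\le\frac{n+\sqrt{2n}}k+O(1),
\]
and the upper bound is attained up to $O(1)$ when $V$ is symplectic and $q$ is odd. In view of \eqref{e:rho}, this proves Theorem \ref{t:class} and the lower bound in Theorem \ref{t:main}. Since $\rho\le n+O(1)$, we have $\rho/\sqrt n=O(\sqrt\rho)$, and the upper bound in Theorem \ref{t:main} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:main}]
We have $n=r+1$ in the linear and unitary cases, and $n\le2r+1$ otherwise. So (i) follows from the estimates in the previous proof, together with Remark \ref{r:main}(b).

For (ii), Lemma \ref{l:conj} with $W=V$ gives $b\le n/k+O(1)$. On the other hand, an intersection of $m$ conjugates of $H$ contains the image of the pointwise stabilizer in $\O$ (or in $\O(\hat V)$) of a subspace $W$ with $\dim W\le mk+1$. If $\dim W^\perp\ge4$, then this stabilizer contains a nontrivial Eichler transformation. So $bk\ge n-4$. Hence $b=2\rho+O(1)$ by \eqref{e:rho}, and we conclude by applying Theorem \ref{t:main}.
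\end{proof}

\section{Even depth: Proof of Theorem \ref{t:even}}\label{s:even}

Let $m\ge3$, $n=4m-1$, $G=S_n$ and $H=A_4\times S_{n-4}$. We identify $G/H$ with the set of oriented $4$-subsets of $\{1,\ldots,n\}$. The stabilizer $S$ of an $m$-tuple $(X_1,\ldots,X_m)$ consists of the elements that induce an even permutation on each $X_i$. We will show that $M^{(2m-1)}$ is positive and that $M^{(2m-2)}$ is not.

\medskip
\noindent\emph{Step 1. $M^{(2m-1)}$ is positive.}

Take $X_1$ to be the point of $G/H$ fixed by $H$. Let $X_2$ and $X_3$ each meet $X_1$ in one point, and let all other pairs of the $X_i$ be disjoint. Then
\[
S=A_3\times A_3\times A_4^{m-3}\le S_{n-4}.
\]
We claim that every irreducible character of $S_{n-4}$ has a fixed vector for $S$.

By Pieri's rule, it suffices to show that from any partition of $n-4=7+4(m-3)$ we can remove $m-3$ strips of size $4$ and then two strips of size $3$, each strip being horizontal or vertical. A partition with a row or column of length at least $s$ has a removable strip of size $s$. This applies with $s=4$ to every partition of size at least $10$, so we reduce to a partition $\mu$ of $7$. Transposing if necessary, we may assume $\mu_1\ge3$, and we remove a horizontal strip of size $3$. What remains has a row or column of length at least $3$ unless it is $(2,2)$. In that case $\mu$ is $(5,2)$, $(4,2,1)$ or $(3,2,2)$, and we can instead remove a strip to leave $(4)$, $(3,1)$ or $(2,1,1)$, respectively. This proves the claim.

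It follows that every $\alpha\in\Irr(H)$ and every $\chi\in\Irr(G)$ has a fixed vector for $S$. By \eqref{e:M} and Mackey's formula,
\[
M^{(2m-1)}_{\alpha,\chi}\ge\la\alpha_S,\chi_S\ra>0.
\]

\medskip
\noindent\emph{Step 2. $M^{(2m-2)}$ has a zero entry.}

Let $\omega$ be a nontrivial linear character of $A_4$, and set $\alpha=\omega\otimes1$ and $\beta=\omega\otimes{\rm sgn}$. Given an $m$-tuple $(X_1,\ldots,X_m)$ with stabilizer $S$, let $\alpha'$ be the conjugate of $\alpha$ attached to $X_1$, and let $\beta'$ be the conjugate of $\beta$ attached to $X_m$. By Mackey's formula, $M^{(2m-2)}_{\alpha,\beta}=0$ provided that $\alpha'_S\ne\beta'_S$ for every $m$-tuple.

If two points lie in none of the $X_i$, then their transposition lies in $S$, and $\alpha'$ and $\beta'$ take the values $1$ and $-1$ on it. So we may assume that the $X_i$ cover at least $n-1=4m-2$ points. Then at most two points lie in more than one of the $X_i$.

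If $X_1$ or $X_m$ has three points that lie in no other $X_i$, then a $3$-cycle on these points lies in $S$, and exactly one of $\alpha'$ and $\beta'$ is trivial on it. Otherwise, after relabelling we have $X_1=\{1,2,3,4\}$ and $X_m=\{1,2,5,6\}$, and the other $X_i$ are disjoint from both. Then $g=(1,2)(3,4)(5,6)$ lies in $S$, with $\alpha'(g)=1$ and $\beta'(g)=-1$.

\medskip
Hence $d_G(H)=2m$, and Theorem \ref{t:even} is proved.

\end{document}
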